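\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\out}{\operatorname{out}}

\begin{document}

\title[Mixing times from trees to giant components]{Mixing times for random graphs with given degrees, from trees to giant components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the lazy random walk on a uniformly random connected graph with an arbitrary degree sequence and any number of cycles. We bound its mixing time in terms of one explicit function of the degrees. When the paths of the core are long and no single vertex dominates, the bound is tight up to logarithms of the surplus, and under a mild further condition it is tight up to a constant. Consequently the largest component of a random graph with given degrees obeys the same formula at, near and above criticality. In particular, we find the order of the mixing time of the barely supercritical giant, both for degrees with bounded third moment and for power laws with infinite third moment.
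\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cD=(d_1,\dots,d_n)$ be a nondecreasing sequence of positive integers, and put $m=\frac12\sum_v d_v$ and $\Delta=d_n$. We write $G(\cD)$ for a uniformly random simple graph on $[n]$ in which each $v$ has degree $d_v$, and $H(\cD)$ for a uniformly random \emph{connected} such graph, always assuming that one exists. The \emph{surplus} of $H(\cD)$ is $s=m-n+1$. The \emph{mixing time} $\tau(H)$ of a connected graph $H$ is the number of steps which the lazy random walk needs, from the worst start, to come within total variation distance $1/e$ of its stationary distribution $\pi$.

Addario-Berry, Reed and Yap \cite{ARY} bound the mixing time when $G(\cD)$ has a giant component. Our aim is to drop that assumption and find the quantity which governs mixing in all phases. Given their vertex sets, the components of $G(\cD)$ are uniformly random connected graphs with their own degree sequences. So the basic object is $H(\cD)$, whose surplus may be anything from $0$ to about $n^2/2$.

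Put $r=s+3$, and for $0\le x\le1$ let
\[
\psi_v(x)=x(d_v-2)_+\min\{1,xd_v\},\qquad \Psi(x)=\sum_v\psi_v(x).
\]
Our results are expressed in terms of
\[
\theta=\max\{x\le 1:\Psi(x)\le r\},\qquad L=\frac{\theta m}{r},\qquad T=\frac{\theta m^2}{r^2}.
\]
We shall see that if $s\ge1$ then the core of $H(\cD)$ has about $\theta m$ edges. It consists of about $r$ paths, of typical length $L$, and $H(\cD)$ has about $m/r$ edges for each of them. Thus $T=L\cdot m/r$ is a resistance times a volume.

\begin{thm}\label{upper}
For every $\zeta>0$ there is a $K$ such that for every $\cD$, the following hold with probability at least $1-\zeta$.
\begin{enumerate}
\item[(i)] If $L\ge K$ then $\tau(H(\cD))\le KT\log^2r$.
\item[(ii)] In every case, $\tau(H(\cD))\le K\Gamma\log^4\Gamma\cdot T\log^2r$, where $\Gamma=2+\theta\Delta^2/m$.
\end{enumerate}
\end{thm}

\begin{thm}\label{lower}
For all $\zeta,\delta\in(0,1)$ there is a $K$ such that for every $\cD$ with $L\ge K$, the following hold with probability at least $1-\zeta$.
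\begin{enumerate}
\item[(i)] If $\psi_n(\theta)\le(1-\delta)r$ then $\tau(H(\cD))\ge T/(K\log r)$.
\item[(ii)] If $\theta\ge\delta$, or if $r\ge K$ and $\sum_{v:\,\theta d_v\le1/\delta}\psi_v(\theta)\ge\delta r$, then $\tau(H(\cD))\ge K^{-1}T\log^2r$.
\end{enumerate}
\end{thm}

For bounded surplus, and so for trees, Theorem \ref{lower}(i) matches Theorem \ref{upper}(i) up to a constant. Its hypothesis says that no one vertex accounts for almost all the branching, and some such hypothesis is needed. Indeed, a random tree in which only one degree exceeds two has $T\asymp m^2/\Delta$, but mixes in time $O((m\log\Delta/\Delta)^2)$.

Some correction for large degrees is also needed in Theorem \ref{upper}(ii). Take a clique of order $k$ and $k^2$ isolated vertices, and join a new vertex to all of them. This graph is determined by its degrees and has $T\asymp1$, but the walk needs time of order $k\asymp\sqrt m$ to leave the clique.

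Theorem \ref{upper} gives a mixing time counterpart of the universal diameter bound of Addario-Berry and Crudele \cite{AC}. As usual, $X=O_\P(a)$ means that $X/a$ is tight, and $X=\Theta_\P(a)$ that $a/X$ is tight too.

\begin{cor}\label{universal}
Fix $\delta>0$. If at most $(1-\delta)n$ of the degrees equal two, then
\[
\tau(H(\cD))=O_\P\Big(\big(1+(n/r)^{3/2}\big)\log^2r+\frac{\Delta^2}{m}\log^6r\Big).
\]
In particular $\tau(H(\cD))=O_\P(n^{3/2})$.
\end{cor}

\begin{proof}
If there are $n_1$ leaves, then $\Psi(1)=\sum_v(d_v-2)_+=n_1+2s-2$, so $2\Psi(1)\ge\delta n-2$. As $\Psi(x)\ge x^2\Psi(1)$, we get $\theta=O(\sqrt{r/n})$ and $T=O(1+(n/r)^{3/2})$. Finally, $T\theta\Delta^2/m=L^2\Delta^2/m$, and $\Gamma\le2+\theta\Delta=O(r)$.
\end{proof}

By Theorem \ref{lower}(i), random binary trees attain the order $n^{3/2}$.

We turn to $G(\cD)$. Let $\cC$ be its component with the most edges, ties being broken by least vertex. A subscript $\cC$ indicates a parameter of the degree sequence of $\cC$. It turns out that $\theta_\cC$ can be read off from the size of $\cC$.

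\begin{thm}\label{component}
For every $\zeta>0$ there is a $K$ such that for every $\cD$, the following hold with probability at least $1-\zeta$.
\begin{enumerate}
\item[(i)] If $\cC$ contains a cycle then $\theta_\cC\le Km_\cC/m$.
\item[(ii)] If $r_\cC\Delta_\cC^2\le m_\cC^2/K$ and every other component has at most $(1-\zeta)m_\cC$ edges, then $\theta_\cC\ge m_\cC/(Km)$.
\end{enumerate}
\end{thm}

So, whenever the hypotheses of the three theorems are met,
\begin{equation}\label{formula}
\tau(\cC)\asymp\frac{m_\cC^3}{m\,r_\cC^2}\,\log^2r_\cC .
\end{equation}
For the Erd\H os--R\'enyi graph, the right side is $n$ in the critical window, $\varepsilon^{-3}\log^2(\varepsilon^3n)$ at mean degree $1+\varepsilon$, and $\log^2n$ in the supercritical phase. These are the orders found in \cite{NP}, \cite{DLP} and \cite{BKW,FR2}, respectively. For general degrees we obtain the following.

\begin{cor}\label{barely}
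Consider a sequence of degree sequences, and let $D_n$ be the degree of a uniformly random vertex. Suppose that $D_n$ converges in distribution to a limit which is not almost surely $2$, and that $\varepsilon=\E[D_n(D_n-2)]/\E D_n$ is positive and tends to $0$. Suppose that either
\begin{enumerate}
\item[(a)] $\E D_n^3=O(1)$, in which case put $\gamma=3$; or
\item[(b)] for a fixed $\gamma\in(2,3)$, we have $\P(D_n>k)=O(k^{-\gamma})$ for $k\ge1$, and $\P(D_n>k)=\Omega(k^{-\gamma})$ for $1\le k\le\varepsilon^{-1/(\gamma-2)}$.
\end{enumerate}
If $n\varepsilon^{\gamma/(\gamma-2)}\to\infty$, then
\[
\tau(\cC)=\Theta_\P\Big(\varepsilon^{-(2\gamma-3)/(\gamma-2)}\log^2\big(n\varepsilon^{\gamma/(\gamma-2)}\big)\Big).
\]
\end{cor}

\subsection{Related work}

For the Erd\H os--R\'enyi graph, the supercritical phase was settled by Fountoulakis and Reed \cite{FR2} and by Benjamini, Kozma and Wormald \cite{BKW}, the critical window by Nachmias and Peres \cite{NP}, and the range between them by Ding, Lubetzky and Peres \cite{DLP}. The last of these rests on a contiguous model for the emerging giant. For given degrees, van der Hofstad, Janson and Luczak \cite{HJL} found the size and surplus of the barely supercritical giant. We know of no earlier determination of its mixing time, even for bounded degrees.

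Joos, Perarnau, Rautenbach and Reed \cite{JPRR} characterized the degree sequences with a giant component. The work closest to ours is \cite{ARY}, which treats those sequences. Let $m^{\ne2}$ be $m$ minus the number of vertices of degree two. The bound $O((m\log m^{\ne2}/m^{\ne2})^2)$ is proved there when $m^{\ne2}=o(m)$ or $\Delta=o(\sqrt m)$. The giant then has surplus of order $m^{\ne2}$, so this bound agrees with \eqref{formula}. Conjecture 1 of \cite{ARY} predicts that large degrees add a term $(\Delta^2/m)\log^2m^{\ne2}$. Our correction has this form but a higher power of the logarithm, and we do not prove that conjecture.

Addario-Berry and Crudele \cite{AC} bounded the diameter of $H(\cD)$ for all $\cD$, and proposed the study of mixing in the same generality. Blanc-Renaudie \cite{BR} found the scaling limits of connected multigraphs with given degrees and fixed surplus.

\subsection{Our approach}

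\subsubsection{Skeletons}
The graph $H(\cD)$ may be nearly a tree, with almost all its edges far from the core. We mark about $r$ random leaves and delete everything which is not needed to join them to the core. The remaining \emph{skeleton} is again a uniformly random connected graph with given degrees, but now its surplus is comparable to its number of paths. So switching shows that it expands, while the marks record where the deleted volume was. Marking more and more leaves controls the deleted trees, as in line-breaking constructions of random trees \cite{FF,BR}.

\subsubsection{Bounding the mixing time via voltages}
For vertices $x,y$ of a connected graph $H$, let $g_{xy}$ be the voltage of the unit current from $x$ to $y$. That is, $\sum_{w\sim z}(g_{xy}(z)-g_{xy}(w))=\mathbf 1_{z=x}-\mathbf 1_{z=y}$. Define the seminorm $\|g\|=\min_a\sum_zd_z|g(z)-a|$.

\begin{lem}\label{voltage}
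There is an absolute constant $C$ such that $\tau(H)\le C\max_{x,y}\|g_{xy}\|$.
\end{lem}

\begin{proof}
Let $P$ be the lazy transition matrix and $\nu(z)=2d_z(g_{xy}(z)-a)$. Then $\nu(I-P)=\delta_x-\delta_y$, so $\sum_{i<t}(\delta_x-\delta_y)P^i$ has $\ell^1$ norm at most $4\|g_{xy}\|$ for every $t$. In particular $\|g_{xy}\|\ge1/2$ for $x\ne y$. Take $t=\lceil16\max\|g_{xy}\|\rceil$ and average $y$ over $\pi$. We find that $t^{-1}\sum_{i<t}\delta_xP^i$ is within $1/8$ of $\pi$ in total variation. So from any start, any set of measure at least $1/4$ is hit by time $t$ with probability at least $1/8$, and hence in expected time at most $8t$. For lazy reversible chains, the mixing time is at most an absolute constant times the largest such expected hitting time \cite{PS,O}.
\end{proof}

For lower bounds we use that $\tau\ge\max\{1,(t_{\rm rel}-1)\log(e/2)\}$, together with the variational formula for the relaxation time $t_{\rm rel}$ \cite[Chapters 12 and 13]{LP}. Suppose $X_1,X_2$ are vertex sets, each of total degree at least $w$, and $f$ is a function with $\min_{X_1}f-\max_{X_2}f\ge\eta$. Then, for an absolute $c>0$,
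\begin{equation}\label{test}
\tau(H)\ge\frac{c\,\eta^2w}{\sum_{uv\in E(H)}(f(u)-f(v))^2}.
\end{equation}
We call the denominator the \emph{energy} of $f$.

\subsection{Notation and outline}
We write $H=H(\cD)$, and $n_1$ for its number of leaves. The letters $c,C$ denote positive constants which may change from line to line, and are absolute unless we say otherwise. The function $\Psi(x)/x$ is nondecreasing, $\Psi(x)/x^2$ is nonincreasing, and $\Psi(x)\le x(n_1+2s-2)\le2mx$. Hence $L\ge1/3$, and
\begin{equation}\label{basic}
\text{if }\theta<1\text{ then }\Psi(\theta)=r\text{ and }n_1\ge r/\theta-2s.
\end{equation}
Paths and cycles have $\theta=1$ and $\tau\asymp m^2\asymp T$, so in Sections \ref{sec:skel}--\ref{sec:mix} we assume $\Delta\ge3$.

Section \ref{sec:skel} describes the skeleton and Section \ref{sec:exp} shows that it expands. Theorems \ref{upper} and \ref{lower} are proved in Section \ref{sec:mix}, and the results on $G(\cD)$ in Section \ref{sec:comp}.

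\section{The Skeleton}\label{sec:skel}

\subsection{Skeletons, branches and decorations}

Order the leaves uniformly at random, independently of $H$. Let $q\le n_1$ satisfy $q+2s\ge3$, and \emph{mark} the set $Q=Q_q$ of the first $q$ leaves. The \emph{skeleton} $\Sigma=\Sigma_q$ is obtained from $H$ by repeatedly deleting unmarked vertices of degree one. It has surplus $s$, leaf set $Q$, and a vertex of degree at least three. Also $\Sigma_{n_1}=H$. Let $M$ be its number of edges, and $k_v$ the degree of $v$ in it.

A \emph{branch} is a maximal path (possibly closed) of $\Sigma$ whose internal vertices have $k_v=2$. It is \emph{long} if it has at least three edges, and \emph{short} otherwise. Replacing each branch by an edge gives a multigraph $J=J_q$, the \emph{reduction}. Its number $E$ of edges satisfies
\[
\max\{2,\ r/3\}\le q+s\le E\le\bar E:=2q+3s .
\]
There are $h=M-E$ vertices with $k_v=2$.

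Each component of $H-V(\Sigma)$ is a tree joined to $\Sigma$ by one edge. Together with that edge, we call it a \emph{decoration}. A vertex $v$ of $\Sigma$ has $d_v-k_v$ \emph{slots}, each holding one decoration. Let $R$ be the total number of slots.

Replacing $\Sigma$ by another connected graph with the same degrees gives a connected graph with degree sequence $\cD$ whose skeleton is the replacement. Permuting the decorations among the slots does not change the skeleton. So we have the following.

\begin{lem}\label{resample}
Given $V(\Sigma)$ and $(k_v)$, the skeleton is a uniformly random connected graph with these degrees. Given $\Sigma$ and the collection of decorations, the decorations are assigned to the slots uniformly at random.
\end{lem}

For $S\subseteq V(J)$, let $d(S)=\sum_{v\in S}k_v$, and let $\out(S)$ count the branches with exactly one end in $S$. We can specify $S$ by choosing a vertex in each component of $J[S]$, exploring from these, and recording which of the halfedges met leave $S$. Therefore
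\begin{equation}\label{count}
\#\{S:\ J[S]\text{ has $j$ components},\ d(S)\le k,\ \out(S)=b\}\le\binom{E+1}{j}\binom kb .
\end{equation}
In particular, at most $(E+1)2^k$ connected sets have $d(S)\le k$.

\subsection{Vertices of degree two}

Order and orient the edges of $J$, breaking symmetries between loops and parallel edges at random. A vector of branch lengths $(\ell_e)$ is \emph{allowed} if every loop is long and no two parallel edges both have length one. By Lemma \ref{resample}, given $J$ and $V(\Sigma)$, the lengths are uniform over the allowed vectors with sum $M$. Independently, the $h$ vertices of degree two appear in uniformly random order.

\begin{lem}\label{lengths}
Given $J$ and $V(\Sigma)$, the following hold.
\begin{enumerate}
\item[(i)] For $t\ge0$, any given $k\ge1$ branches have total length at most $C(k+t)M/E$ with probability at least $1-e^{-t}$.
\item[(ii)] $\P(\ell_e=x)\le CE/M$ for every branch $e$ and every $x\le M/4$.
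\item[(iii)] If $M\ge6E$, then some branch has length at least $c(M/E)\log E$, with probability tending to one as $E\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
We may always remove an internal vertex from a branch of length at least four and use it to subdivide an edge of another branch.

For (i) we can assume $k\le E/4$. Let $p(x)$ be the probability that the total length is $x$. At least $(x-3k)(M-x)$ moves take the total from $x$ to $x-1$, and each outcome arises from at most $x(M-x+1-E+k)$ moves. So for $x\ge24kM/E$,
\[
p(x)\le e^{6k/x-E/(2M)}p(x-1)\le e^{-E/(4M)}p(x-1),
\]
which gives (i).

For (ii) we can assume $M\ge24E$. Now let $p(x)=\P(\ell_e=x)$. Moving a vertex onto $e$ shows that $p(x+1)\,x(M-x)\ge p(x)\,x(M-x-3E)$. So $p(x+1)\ge(1-6E/M)p(x)$ for $x\le M/2$. If $x\le M/4$, it follows that $p(x+i)\ge p(x)/2$ for $0\le i\le M/(12E)$, which gives (ii).

For (iii), condition on which branches are short and on their lengths. Subtracting three from each of the other lengths gives a uniformly random solution of $X_1+\dots+X_g=N$ in nonnegative integers, where $g\le E$ and $N\ge M/2$. If $g\le E/\log E$ we are done. Otherwise put $t=\lfloor N\log g/(4g)\rfloor$. Then
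\[
\P(X_1\ge t)=\prod_{i<t}\frac{N-i}{N-i+g-1}\ge g^{-1/2},
\]
and $\P(X_1\ge t,X_2\ge t)=\P(X_1\ge2t)\le\P(X_1\ge t)^2$. Chebyshev's inequality completes the proof.
\end{proof}

\subsection{Bounding the size of the skeleton}

The next lemma explains the definition of $\theta$. Its proof represents $h$ as the time of the first repeat in a birthday problem, biased by a number of compositions. The link between repeats and trees is that of \cite{CP,FF}, and a bias by compositions also appears in \cite{AC}. For $V\subseteq[n]$ write $\Psi_V=\sum_{v\in V}\psi_v(\theta)$.

\begin{lem}\label{size}
Given $J$, the following hold.
\begin{enumerate}
\item[(i)] $\E M\le CLE$.
\item[(ii)] If $0<x\le1$ and $\Psi(x)\le3E$, then $\P(M\le\eta xm)\le(C\eta)^{E-1}$ for all $\eta>0$. This applies to $x=\theta$.
\item[(iii)] $\E[(m-M)/R]\le CL$, where $0/0=0$.
\item[(iv)] Condition also on $h$, and suppose $h-1\ge\theta m/\eta$ with $\eta\le1$. If $\Psi_V>0$, then with probability at least $1-12\eta/\Psi_V$,
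\[
\sum_{v\in V\cap V(\Sigma)}\theta(d_v-2)_+\ge\Psi_V/6 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $U=[n]\setminus V(J)$ and $N=|U|=m-E$. Give each $v\in U$ a set of $w_v=d_v-1$ tickets, and each $v\in V(J)$ a set of $d_v-k_v$ tickets. There are $N$ tickets in all; say that $R_0$ of them belong to $V(J)$. Draw the tickets in uniformly random order. Let $Z$ be the largest $h$ such that the first $h$ tickets belong to distinct vertices of $U$.

By the multivariate Cayley formula, the number of forests with specified roots, $N'\ge1$ other vertices and $c_v$ children at each $v$ (where $\sum_vc_v=N'$) is
\begin{equation}\label{cayley}
\Big(\sum_{v\text{ a root}}c_v\Big)\frac{(N'-1)!}{\prod_vc_v!}.
\end{equation}
Let $a(h)$ count the allowed length vectors with sum $h+E$. If $V(\Sigma)=V(J)\cup A$, then $R$ equals $R(A)=R_0+\sum_{v\in A}(d_v-2)$. By \eqref{cayley}, a set $A\subseteq U$ of size $h<N$ occurs with probability proportional to
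\[
a(h)\cdot h!\Big(\prod_{v\in A}w_v\Big)R(A)\frac{(N-h-1)!}{N!}.
\]
The factor after $a(h)$ is the probability that $Z=h$ and that $A$ owns the first $h$ tickets. This description of the weight is also correct for $h=N$. So the law of $A$ is that of the set of owners of the first $Z$ tickets, biased by $a(Z)$.

We record some estimates. Inserting one more labelled vertex shows that $(h+1)a(h+1)\ge(h+E)a(h)$. So both $a(h)$ and $a(h)/\binom{h+E-1}{E-1}$ are nondecreasing. Counting all vectors, and those in which every branch is long, gives
\begin{equation}\label{ah}
(E-1)!\,a(h)\le(h+E)^{E-1},\qquad (E-1)!\,a(h)\ge(h/2)^{E-1}\ \text{ if }h\ge4E .
\end{equation}

Next, let $A$ be a random $j$-element subset of a subset of $U$, chosen with probability proportional to $\prod_{v\in A}w_v$, and let $p_v=\P(v\in A)$. If $e_i$ denotes the $i$th elementary symmetric polynomial in the weights other than $w_v$, then $p_v/(1-p_v)=w_ve_{j-1}/e_j$, and $je_j\le me_{j-1}$. Hence
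\begin{equation}\label{odds}
\frac{p_v}{1-p_v}\ge\frac{w_vj}{m},\qquad\text{so }\ p_v\ge\tfrac13\min\{1,\theta d_v\}\ \text{ if }j\ge\theta m\text{ and }d_v\ge3 .
\end{equation}
By Newton's inequalities, the events $\{v\in A\}$ are pairwise negatively correlated.

(i) We can assume $m\ge12LE$, which forces $\theta<1$. Let $\theta m\le h<N$. Given $Z\ge h$, the owners of the first $h$ tickets form a set $A$ of the kind just described. So by \eqref{odds},
\[
\P(Z=h\mid Z\ge h)=\frac{\E R(A)}{N-h}\ge\frac1m\Big(\frac{\Psi(\theta)}{3\theta}-2E\Big)\ge\frac1{6L}.
\]
Put $h_1=\lceil12LE\rceil\ge\max\{4E,\theta m\}$. We can assume $\P(Z\ge h_1)>0$. Then for $i\ge1$,
\[
\P\big(ih_1\le h<(i+1)h_1\big)\le\frac{a((i+1)h_1)\,\P(Z\ge ih_1)}{a(h_1)\,\P(Z\ge h_1)}\le\big(4(i+1)e^{-2(i-1)}\big)^E,
\]
and (i) follows.

(ii) We can assume that $\eta$ is small and, since $M\ge E$, that $xm\ge E/\eta$. Keep each ticket independently with probability $p=x/2$; we may take the kept tickets to be the first ones drawn. They belong to distinct vertices of $U$ with probability
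\[
(1-p)^{R_0}\prod_{v\in U,\ d_v\ge3}(1-p)^{d_v-2}\big(1+(d_v-2)p\big)\ge e^{-xR_0-\Psi(x)} .
\]
Here we used $-\log(1-p)\le p+p^2$ and $z-\log(1+z)\le\min\{z,z^2\}$. As $x(d_v-2)\le\psi_v(x)+1$, we have $xR_0\le\Psi(x)+E$, so this probability is at least $e^{-7E}$. Since $N\ge m/2$, fewer than $xm/8$ tickets are kept with probability at most $e^{-xm/32}$. Hence $\P(Z\ge xm/8)\ge e^{-8E}$. By \eqref{ah}, $\P(M\le\eta xm)\le(16\eta)^{E-1}e^{8E}$, which suffices as $E\ge2$.

(iii) Since $m-M=N-h$, the expectation is at most
\[
\frac{\sum_ha(h)\P(Z\ge h)}{\E a(Z)}=\frac{\E\sum_{h\le Z}a(h)}{\E a(Z)}\le\frac{\E[a(Z)(Z+E)/E]}{\E a(Z)}=\frac{\E M}{E}.
\]
The inequality uses the monotonicity of $a(h)/\binom{h+E-1}{E-1}$. Now apply (i).

(iv) This is trivial if $h=N$. Otherwise condition on the owner $v^*$ of ticket $h+1$, which lies in $\Sigma$. Then $A\setminus\{v^*\}$ is a set of the above kind, with $j\ge h-1$. Let $Y$ be the sum in question. By \eqref{odds}, $\E Y\ge\Psi_V/3$ and $\theta(d_v-2)_+(1-p_v)\le\eta$. So $\operatorname{Var}Y\le\eta\E Y$, and we apply Chebyshev's inequality.
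\end{proof}

\subsection{Bounding degrees in the skeleton}

Let $\kappa=\max_vk_v$. Note that $V(\Sigma)$ determines $Q$, $M$ and $R$.

\begin{lem}\label{degrees}
Given $V(\Sigma)$ with $R>0$, the following hold.
\begin{enumerate}
\item[(i)] For $t\ge1$, we have $\kappa\le C(\Delta\bar E/R+\log\bar E+t)$ with probability at least $1-e^{-t}$.
\item[(ii)] Suppose $M/\bar E$ exceeds a large absolute constant, and $V\subseteq V(\Sigma)\setminus Q$ satisfies $\sum_{v\in V}(d_v-2)\le R/2$. Then for $v\in V$, given $(k_u)_{u\in V\setminus\{v\}}$, the probability that $k_v=2$ is at least $\exp(-16d_v\bar E/R)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $k_v=j\ge3$. Choose an edge $vb$ of $\Sigma$, and an edge $au$ joining a vertex $a\ne v$ of $\Sigma$ to a decoration. Replace them by $vu$ and $ab$. The result is simple and connected unless $b=a$, or $b\sim a$, or $vb$ is a bridge separating $a$ from $v$. The switching preserves $V(\Sigma)$, lowers $k_v$ by one and raises $k_a$ by one. Afterwards $ab$ is an end edge of a branch, so each outcome arises from at most $2d_v\bar E$ switchings. Let $p(j)$ denote the relevant conditional probability that $k_v=j$.

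(i) Let $j\ge j_0=12+\lceil24\Delta\bar E/R\rceil$. At most $4\bar E/j$ vertices have $k_a>j/2$, and they have at most $R/2$ slots. Every other slot can be used with at least $j/2-2\ge j/3$ choices of $b$. So $p(j)Rj/6\le2\Delta\bar E\,p(j-1)$, giving $p(j)\le p(j-1)/2$. Therefore $\P(\kappa\ge j_0+i)\le2^{-i}\sum_v\P(k_v\ge j_0)\le2^{-i}\bar E$.

(ii) Use only slots outside $V$, of which there are at least $R/2$, and edges $vb$ on long branches. Each slot is incompatible with at most two of these edges. By Lemma \ref{lengths}(ii), their expected number is at least $0.99j$. So the average number of switchings is at least $(0.99j-2)R/2\ge Rj/8$. Thus $p(j)\le\frac{16d_v\bar E}{Rj}p(j-1)$ for all $j\ge3$, and summing over $j$ gives the claim.
\end{proof}

\subsection{Bounding the volume near a connected set}

A \emph{piece} is either a connected set $S\subseteq V(J)$ or a single branch. The \emph{region} of a connected set $S$ consists of the branches incident to $S$, and the decorations attached to $S$ or to the interiors of these branches. The region of a single branch $S$ consists of that branch and the decorations attached to its interior, and in this case we put $d(S)=1$. Let $W(S)$ be the number of edges of $H$ in the region, and $\ell(S)$ the number of these which lie in $\Sigma$.

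\begin{lem}\label{regions}
Suppose $q=n_1$ or $10^{-7}s\le q\le n_1/2$, and let $t\ge\log(q+s)$. With probability at least $1-Ce^{-t}$, every piece $S$ satisfies
\[
\ell(S)\le C\,\frac ME\,(d(S)+t),\qquad W(S)\le C\,\frac m{q+s}\,(d(S)+t).
\]
\end{lem}

\begin{proof}
The first bound follows from \eqref{count} and Lemma \ref{lengths}(i), applied with $2d(S)+2t$ in place of $t$.

Let $\lambda(S)$ count the unmarked leaves in the region of $S$. The region is a union of at most $d(S)+2\lambda(S)$ branches of $H=\Sigma_{n_1}$, and which ones is determined by $Q$ and $J_{n_1}$. So the same union bound gives
\[
W(S)\le C\frac m{n_1+s}\,(\lambda(S)+d(S)+t)
\]
for all pieces. It remains to show that $\lambda(S)\le C\frac{n_1}{q+s}(d(S)+t)$. This is trivial if $q=n_1$ or $q<2^{13}$.

Otherwise we use double sampling, as in \cite{VC}. Put $q'=\lfloor2^{-13}q\rfloor$, and call the $q'$ leaves following $Q$ \emph{new}. Suppose some piece has $\lambda(S)\ge4(n_1/q')(d(S)+t)$. By Chebyshev's inequality, with conditional probability at least $1/2$ its region contains $Y\ge d(S)+t$ new leaves. Marking a leaf adds at most four to the degree sum of the reduction. So $J_{q+q'}$ then has a connected set with degree sum at most $5Y$ which contains $Y$ new leaves.

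Given $H$ and $Q_{q+q'}$, any specified $Y$ leaves are all new with probability at most $2^{-13Y}$. By \eqref{count}, such a set therefore exists with probability at most
\[
\sum_{Y\ge t}C(q+s)\,2^{5Y}\,2^{5Y}\,2^{-13Y}\le Ce^{-t}.\qedhere
\]
\end{proof}

\section{Expansion of the Reduction}\label{sec:exp}

Throughout this section we condition on $V(\Sigma)$ and $(k_v)$, and assume $q\le10^{-6}E$. We treat two cases together.
\begin{enumerate}
\item[(A)] We put $\phi=\min\{1,\sqrt E/\kappa\}$.
\item[(B)] We put $\phi=1$, and intersect every bad event with the event that at most $E/100$ branches are short.
\end{enumerate}
In both cases $\phi E\ge\sqrt E/2$. Put $\phi_1=\phi/\log(3/\phi)$ and $\phi_2=\phi/\log^2(3/\phi)$. Call $S\subseteq V(J)$ a \emph{side} if both $S$ and its complement are connected in $J$.

\begin{prop}\label{expand}
The probability that some side $S$ has $C\phi^{-1}\log E\le d(S)\le E$ and $\out(S)<c\phi_2d(S)$ tends to zero as $E\to\infty$, uniformly in the degrees.
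\end{prop}

For small sets we follow the strategy of \cite{ARY}, switching on paths as in \cite{JPRR}. With arbitrary degrees we lose a constant factor at each switching. This defeats the usual union bound for large sets, so we deduce their expansion from that of small ones.

\subsection{Switching on branches}

Fix $S\subseteq V(J)$. A branch is \emph{inner} if both its ends are in $S$, and \emph{outer} if neither is. Orient an inner branch, towards its leaf if it has one, and let $xy$ be its first or second edge. Orient an outer branch, and let $y'x'$ be its first or second edge. A \emph{crossing switch} replaces these edges by $xx'$ and $yy'$. It creates two branches leaving $S$. The edge $xx'$ is first or second on its branch counting from the end in $S$, and $yy'$ is first or second on its branch counting from the other end.

The new graph is connected if the inner branch lies on a cycle of $J[S]$. It is also connected if the inner branch ends in a leaf and the outer branch lies on a cycle of $J$.

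\begin{lem}\label{supply}
Suppose $d(S)\le k\le E$ and $\out(S)\le10^{-5}\phi k$. Let $I$ be a set of at least $k/20$ inner branches, and $O$ a set of at least $E/20$ outer branches. In case (B), suppose at most $E/100$ members of $O$ are short. Then at least $10^{-3}kE$ crossing switches on members of $I$ and $O$ give a simple graph.
\end{lem}

\begin{proof}
In case (B), use the second edge of a long member of $O$. Both its endpoints are internal, so the result is simple.

In case (A), call a vertex \emph{big} if it lies in $S$ and has degree above $20\sqrt k$, or lies outside $S$ and has degree above $20\sqrt E$. As $\Sigma$ is simple, at most $k/800$ inner and $E/200$ outer branches consist of a single edge between big vertices. On every other member of $I$ or $O$, fix an edge for which $y$, respectively $x'$, is not big. This gives at least $2\cdot10^{-3}kE$ pairs. If $xx'$ or $yy'$ is already an edge, then it is a branch leaving $S$. Each such branch spoils at most $40\kappa\sqrt E$ pairs, so at most $4\cdot10^{-4}kE$ pairs are spoiled.
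\end{proof}

\subsection{Bounding the number of branches leaving a small set}

Put $\alpha=10^{-4}$. All vertices of $J$ other than leaves have degree at least three. So if $S$ contains $\lambda$ leaves, then the cycle rank of $J[S]$ is at least
\begin{equation}\label{rank}
d(S)/6-\out(S)/2-\lambda .
\end{equation}

\begin{lem}\label{small}
Fix $\alpha'\in(0,\alpha)$. There is a $c'>0$, depending on $\alpha'$, such that each of the following fails with probability $o(1)$ as $E\to\infty$.
\begin{enumerate}
\item[(i)] Every connected $S$ with $C\phi^{-1}\log E\le d(S)\le\alpha E$ has $\out(S)\ge c\phi_1d(S)$.
\item[(ii)] Every $S$ with $\alpha'E\le d(S)\le\alpha E$ has $\out(S)\ge c'\phi_1E$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $k\le\alpha E$, $t=\lfloor10^{-6}\phi k\rfloor$ and $1\le j\le b\le t$. We claim that the expected number of sets $S$ with $j$ components, $d(S)=k$ and $\out(S)=b$ is at most
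\begin{equation}\label{first}
2\binom{E+1}j\frac{k^b}{b!}\,2^{-t}.
\end{equation}
To see this, we apply $t$ crossing switches to each such pair $(\Sigma,S)$. At each step, let $O$ consist of the outer branches which lie on cycles of $J$. There are at least $s-k\ge E/4$ of them, and all were branches of the original graph.

Suppose first that $S$ has fewer than $k/12$ leaves. Let $I$ consist of the branches on cycles of $J[S]$. By \eqref{rank}, Lemma \ref{supply} applies at each step. A step keeps the components of $J[S]$ and raises $\out(S)$ by two. If it raises $\out(S)$ to $b'$, it can be undone in at most $4b'(b'-1)$ ways. Applying \eqref{count} in the final graph, we see that these sets contribute at most
\[
\binom{E+1}j\frac{k^{b+2t}}{(b+2t)!}\cdot\frac{4^t(b+2t)!}{b!\,(10^{-3}kE)^t}=\binom{E+1}j\frac{k^b}{b!}\Big(\frac{4000k}E\Big)^t .
\]

Otherwise, let $I$ consist of the inner branches which end in a leaf, and after each switch remove that leaf from $S$. Again Lemma \ref{supply} applies. A step keeps the number of components and raises $\out(S)$ by one. If it raises $\out(S)$ to $b'$, it can be undone in at most $4b'q$ ways. The same computation gives the last bound with $4000q/E$ in place of $4000k/E$. This proves \eqref{first}.

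For $0<b_0\le k$ we have $\sum_{b\le b_0}k^b/b!\le(ek/b_0)^{b_0}$. If $b_0=c\phi_1k$ with $c$ small, this is at most $\exp(10^{-7}\phi k)$. Taking $j=1$ and summing \eqref{first} over $k$ proves (i). For (ii), note that $J[S]$ has at most $\out(S)$ components because $J$ is connected. Summing over $j$ and $b$ up to $b_0=c'\phi_1E$ then costs a factor $(2eE/b_0)^{2b_0}$. This is at most $\exp(10^{-7}\phi\alpha'E)$ if $c'$ is small.
\end{proof}

\subsection{Bounding the number of branches leaving a large set}

\begin{proof}[Proof of Proposition \ref{expand}]
By Lemma \ref{small}(i), we need only consider sides with $\alpha E<d(S)\le E$. Let $\alpha'$ be a small constant, to be chosen, and put $V=2\alpha'E/\alpha<\alpha E$. Let $t=\lfloor c''\phi_1E\rfloor$, where $c''$ is small in terms of $\alpha'$ and $c'$.

Fix $b\le t$. Consider the pairs $(\Sigma,S)$ in which $\Sigma$ satisfies Lemma \ref{small}(ii) and $S$ is such a side with $\out(S)=b$. Apply $t$ crossing switches, using branches on cycles of $J[S]$ and of $J-S$. By \eqref{rank} and Lemma \ref{supply}, there are at least $10^{-3}\alpha E^2$ choices at each step. In the final reduction $J'$, the set $S$ is still a side, with $\out(S)=b':=b+2t\le3t$. Moreover, every set $X$ with $\alpha'E\le d(X)\le\alpha E$ has $\out(X)\ge c'\phi_1E-2t>6t/\alpha$ in $J'$.

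We claim that such a $J'$ has at most $C^t(eV/b')^{b'}$ sides with $\alpha E<d(S)\le E$ and $\out(S)=b'$, where $C$ does not depend on $\alpha'$.

Partition $V(J')$ into the largest possible number $p$ of parts, each with degree sum above $\alpha E$, so that at most $3t(p-1)$ branches join different parts. Then $p\le2/\alpha$. For each part $P$, maximality shows that one of $P\cap S$ and $P\setminus S$ has degree sum at most $\alpha E$. At most $3tp\le6t/\alpha$ branches leave this set, so its degree sum is in fact below $\alpha'E$. Hence some union $S_0$ of parts satisfies $d(S\triangle S_0)\le V$. In particular $S$ meets $S_0$, and their complements also meet.

Since $S$ is a side, every component of $J'[S\setminus S_0]$ or of $J'[S_0\setminus S]$ contains an end of a branch leaving $S_0$. We can therefore specify $S$ in three steps. First choose $S_0$, in at most $2^p$ ways. Then say which ends of branches leaving $S_0$ lie in $S\triangle S_0$, in at most $2^{6tp}$ ways. Finally, explore $S\triangle S_0$ from these ends without using branches leaving $S_0$, and record which of the at most $V$ halfedges met lie on branches leaving $S$. At most $b'$ of them do, so there are at most $(eV/b')^{b'}$ records. This proves the claim.

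Each switch can be undone in at most $4b'^2$ ways. So the probability that $\Sigma$ belongs to one of our pairs is at most
\[
C^t\Big(\frac{eV}{b'}\Big)^{b+2t}\Big(\frac{4b'^2}{10^{-3}\alpha E^2}\Big)^t\le\Big(\frac{eE}t\Big)^b(C\alpha'^2)^t .
\]
Choose $\alpha'$ with $C\alpha'^2\le1/4$. As $\log(eE/t)=O(\log(3/\phi))$, the right side is at most $2^{-t}$ for $b\le c\phi_2E$ with $c$ small. Since $t\ge c\sqrt E/\log E$, summing over $b$ completes the proof.
\end{proof}

\section{Bounding the Mixing Time}\label{sec:mix}

In this section constants may depend on $\zeta$ and $\delta$. An event is \emph{likely} if its probability can be made as close to one as we need by adjusting the constants.

\subsection{Putting it all together}

\begin{proof}[Proof of Theorem \ref{upper}]
Starting from $n_1$, halve and round down until the value is at most $\max\{10^{-6}s,6\}$. List the values obtained, including $n_1$, in increasing order as $q_0<q_1<\cdots$. Consecutive ratios lie in $[2,3]$, we have $q_i+s\asymp2^ir$, and Lemma \ref{regions} applies to each $q_i$. Write $\Sigma^i=\Sigma_{q_i}$ and $t_i=C(i+\log r)$. By Lemmas \ref{size}(i) and \ref{regions} and Markov's inequality, it is likely that for every $i$ and every piece $S$ of $\Sigma^i$,
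\begin{equation}\label{pieces}
\ell(S)\le C(i+1)^2L\,(d(S)+t_i),\qquad W(S)\le C2^{-i}\frac mr\,(d(S)+t_i).
\end{equation}

Call a subtree \emph{pendant} if it is joined to the rest of the graph by one edge. The pendant subtrees of $\Sigma^i$ have $O(2^ir)$ different leaf sets. For $i\ge1$, given $H$ and $Q_{q_i}$, a set of $y$ marked leaves avoids $Q_{q_{i-1}}$ with probability at most $(2/3)^y$. So it is likely that, for every $i\ge1$, each decoration of $\Sigma^{i-1}$ contains at most $t_i$ leaves of $Q_{q_i}$.

From now on $\Sigma=\Sigma^0$, so $E\asymp r$. Let $k_0=C\phi_2^{-1}\log r$. Suppose that every side with $k_0\le d(S)\le E$ has $\out(S)\ge c\phi_2d(S)$. We show that then $\|g_{xy}\|\le C\phi_2^{-2}T\log^2r$ for all $x,y$.

\emph{Moving to the skeleton.} Let $x'$ be the vertex of $\Sigma$ nearest to $x$. Up to a constant, $g_{xx'}$ is the sum, over the edges of the path from $x$ to $x'$, of the indicator of the subtree which that edge cuts off. The edges of this path which lie in $\Sigma^i$ but not in $\Sigma^{i-1}$ belong to one decoration of $\Sigma^{i-1}$. That decoration is the region of a piece $S$ of $\Sigma^i$ with $d(S)\le4t_i$. These edges contribute at most $2\ell(S)W(S)$ to $\|g_{xx'}\|$. So by \eqref{pieces},
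\[
\|g_{xx'}\|\le CT\sum_i(i+1)^22^{-i}t_i^2\le CT\log^2r .
\]

\emph{Moving to the reduction.} Suppose $x'$ is internal to a branch $S$. Send a unit current from $x'$ to the ends of $S$, both held at voltage zero. The voltage is at most $\ell(S)$, and vanishes except on the interior of $S$ and its decorations. So it has seminorm at most $2\ell(S)W(S)\le CT\log^2r$. We treat $y$ in the same way. By linearity, it remains to bound $\|g\|$ for $g=g_{uv}$ with $u,v\in V(J)$.

\emph{Currents in the reduction.} This step is an electrical version of the connected conductance bound of \cite{FR1}, in the spirit of \cite{BK}. The function $g$ is linear on branches and constant on decorations. Let $a$ be a median of $g$ on $V(J)$, weighted by degree in $J$. For $z>a$ let $S_z=\{w\in V(J):g(w)>z\}$, so that $d(S_z)\le E$. By the maximum principle, a nonempty $S_z$ is a side which contains $u$ but not $v$. We have
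\[
\sum_wd_w(g(w)-a)_+\le2\int_a^\infty W(S_z)\,dz .
\]
Let $I$ be an interval on which $1\le d(S_z)\le k$ and $\out(S_z)\ge b$, where $k\ge k_0$. Let $S$ be the largest of the sets $S_z$ with $z\in I$. The currents $i_e$ in the branches leaving $S_z$ are positive and sum to one, so $\sum_e1/i_e\ge b^2$. A branch $e$ leaves $S_z$ for a set of $z$ of measure at most $\ell_ei_e$. Integrating over $I$ gives $b^2|I|\le\ell(S)$. Hence by \eqref{pieces},
\[
\int_IW(S_z)\,dz\le W(S)\ell(S)/b^2\le CTk^2/b^2 .
\]
We use this once with $k=k_0$ and $b=1$. We then use it with $b=c\phi_2k$ on each of the $O(\log r)$ remaining dyadic ranges of $d(S_z)$. The total is at most $C\phi_2^{-2}T\log^2r$. The negative part of $g-a$ is handled symmetrically. By Lemma \ref{voltage},
\begin{equation}\label{done}
\tau(H)\le C\phi_2^{-2}T\log^2r .
\end{equation}

\emph{The value of $\phi$.} If $r$ is bounded, we may take $\phi=1$ and $k_0>E$, and we are done. So suppose $r$ is large enough for Proposition \ref{expand} to apply.

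By Lemma \ref{size}(ii), it is likely that $M\ge cLE$. If $L$ exceeds a large constant $K_1$, then Lemma \ref{lengths}(ii) makes it likely that at most $E/100$ branches are short. Case (B) then gives \eqref{done} with $\phi=1$, proving (i).

Now suppose $L\le K_1$. It is likely that $\kappa\le C(\theta\Delta+\log r)$. This is trivial unless $\theta$ is small. If $\theta$ is small, Lemma \ref{size}(i) and (iii) make it likely that $M\le m/2$ and $R\ge cm/L=cr/\theta$, and we apply Lemma \ref{degrees}(i). So in case (A),
\[
\phi^{-2}\le1+\kappa^2/E\le C(1+L\theta\Delta^2/m)\le C\Gamma ,
\]
and \eqref{done} gives (ii).
\end{proof}

\subsection{Lower-bounding the mixing time}

\begin{proof}[Proof of Theorem \ref{lower}]
We choose a large integer $\Lambda$, then a small $\theta_0\le\delta$, and finally a large $K$. Constants carry a subscript $\Lambda$ when they depend on $\Lambda$. Our test functions are defined on $\Sigma$, and extended to be constant on decorations. The \emph{wave} on a branch of length $\ell$ equals $\sin(2\pi i/\ell)$ at the $i$th vertex of the branch and zero elsewhere on $\Sigma$. Its energy is $O(1/\ell)$. For large $\ell$, it is at least $1/2$ on at least $\ell/4$ vertices of the branch, and at most $-1/2$ on as many.

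Suppose first that $\theta\ge\theta_0$, and take $q=\min\{n_1,3\}$. By Lemmas \ref{size}(ii) and \ref{lengths}(iii), it is likely that some branch has length $\ell\ge cL\log r$. (For bounded $r$, use $\ell\ge M/E$.) Applying \eqref{test} to its wave gives $\tau\ge c\ell^2\ge c\theta_0T\log^2r$, as required.

So suppose $\theta<\theta_0$, and take $q=\Lambda^2r$. By \eqref{basic} we have $n_1\ge4q$. Also $q\le E\le\bar E\le3q$ and $\Psi(\Lambda\theta)\le q$. We claim that the following are likely.
\begin{enumerate}
\item $M\ge c\Lambda\theta m$. In particular $M/E\ge cL/\Lambda$ is as large as we wish.
\item $R\le C\Lambda r/\theta$.
\item For a given $V\subseteq[n]$ with $\Psi_V\ge\delta r/3$, the vertices of $V\cap V(\Sigma)$ have at least $\delta r/(20\theta)$ slots.
\item Call a leaf \emph{good} if its branch in $H$ has length at least $cm/n_1$. The numbers $\lambda_1,\dots,\lambda_R$ of good leaves in the decorations satisfy $\sum\lambda_i\ge n_1/2$ and $\sum\lambda_i^2\le Cn_1^2/q$.
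\end{enumerate}

Statement (1) is Lemma \ref{size}(ii) with $x=\Lambda\theta$. Statement (3) then follows from Lemma \ref{size}(iv) with $\eta=C/\Lambda$, since $\sum_v(k_v-2)_+\le2E$ is much smaller than $\delta r/\theta$.

For (2), formula \eqref{cayley} shows that, given $\Sigma$, leaf number $q+1$ is adjacent to $\Sigma$ with probability $(R-1)/(m-M-1)$. In that event its branch in $\Sigma_{q+1}$ has length one. By Lemmas \ref{lengths}(ii) and \ref{size}(ii), this has probability at most $Cq/(\Lambda\theta m)$. So $\E R\le C\Lambda r/\theta$.

For (4), $H$ has at most $3n_1$ branches, so by Lemma \ref{lengths}(ii) it is likely that at least $3n_1/4$ leaves are good. This gives the first bound. Leaves $q+1$ and $q+2$ lie in the same decoration only if they form the leaf set of a pendant subtree of $\Sigma_{q+2}$. There are $O(q)$ such pairs, so by symmetry this has probability $O(1/q)$. Thus $\E\sum\lambda_i^2\le Cn_1^2/q$.

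Each $\lambda_i$ is determined by its decoration. So when (4) holds, Lemma \ref{resample} and Chebyshev's inequality give the following.
\begin{enumerate}
\item[$(*)$] If $X\subseteq V(\Sigma)$ is determined by $\Sigma$ and has at least $pR$ slots, then with probability at least $1-C/(pq)$ the decorations attached to $X$ have at least $cpm$ edges.
\end{enumerate}

(i) Since $\Psi(\theta)=r$ and no term exceeds $(1-\delta)r$, we can partition $[n]$ into $V_1,V_2$ with $\Psi_{V_1},\Psi_{V_2}\ge\delta r/3$. By (2) and (3), each part has at least $cR/\Lambda$ slots. At the point a fraction $z$ of the way along a branch from $u$ to $v$, put
\[
f=(1-z)\mathbf 1_{u\in V_1}+z\mathbf 1_{v\in V_1}+4\min\{z,1-z\}.
\]
Condition on $J$ and $V(\Sigma)$, and let $u\in V_1$ and $v\in V_2$ lie in $\Sigma$. If both are in $J$, then $f(u)-f(v)=1$. Otherwise one of them is uniformly placed among at least $h-1$ positions, given the lengths and the position of the other. The function $f$ lies in a given interval of length $2\eta$ at no more than $2\eta M+2E$ positions. So for fixed $\eta>0$ and large $K$, we have $\P(|f(u)-f(v)|\le\eta)\le5\eta$.

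Hence, for a small constant $\eta$, it is likely that $f$ differs by more than $\eta$ on nine tenths of the pairs consisting of a slot of $V_1$ and a slot of $V_2$. For at least $45\%$ of the pairs the difference exceeds $\eta$ in the same direction. Take the top fifth of the slots on the higher side, and the bottom fifth on the lower side. This gives sets $X_1,X_2$, each with at least $cR/\Lambda$ slots, such that $\min_{X_1}f-\max_{X_2}f>\eta$. (Otherwise at most $40\%$ of the pairs would differ in this way.) Since $q/\Lambda\ge\Lambda$ is large, $(*)$ makes it likely that each set carries at least $cm/\Lambda$ edges.

The energy of $f$ is at most $25\sum_e1/\ell_e$. By Lemma \ref{lengths}(ii), it is likely that no branch is shorter than $cM/E^2$, and that the sum over the others is at most $CE^2(\log E)/M$. So \eqref{test} and (1) give $\tau\ge c_\Lambda T/\log r$.

(ii) Here $r\ge K$. Apply (3) to $V_0=\{v:\theta d_v\le1/\delta\}$. It follows that, with $y_v=\theta(d_v-2)_+$, both $\theta R$ and $\sum_{v\in V_0\cap V(\Sigma)}y_v$ are at least $\delta r/20$. Condition on a value of $V(\Sigma)$ for which these bounds, (1) and (2) hold. Choose a set $V\subseteq V_0\cap V(\Sigma)$ of vertices with $d_v\ge3$, such that
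\[
\delta r/80\le\sum_{v\in V}y_v\le\delta r/40 .
\]
By Lemma \ref{degrees}(ii), the set $V'=\{v\in V:k_v=2\}$ stochastically dominates a subset of $V$ which contains each vertex independently with probability $c_\Lambda$. As each $y_v\le1/\delta$, it is likely that $\sum_{v\in V'}y_v\ge c_\Lambda r$.

Now condition on $J$ too. By Lemma \ref{lengths}(iii), it is likely that the longest branch has length $\ell\ge c(M/E)\log E\ge c_\Lambda L\log r$. Let $X_1$ and $X_2$ be the sets where its wave is at least $1/2$ and at most $-1/2$. Each occupies a fraction at least $c_\Lambda(\log r)/r$ of the $h$ positions. These positions are filled in random order. So by Chebyshev's inequality it is likely that $\sum_{v\in V'\cap X_i}y_v\ge c_\Lambda\log r$ for $i=1,2$. By (2), each $X_i$ then has at least $c_\Lambda R(\log r)/r$ slots. By $(*)$, it is likely that each carries at least $c_\Lambda(m/r)\log r$ edges. Now \eqref{test} gives
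\[
\tau\ge c_\Lambda\,\ell\,\frac mr\log r\ge c_\Lambda T\log^2r .\qedhere
\]
\end{proof}

\section{The Largest Component}\label{sec:comp}

Let $N(H)$ be the number of edges of $H$ which lie on cycles.

\begin{lem}\label{cycles}
We have $\E N(H(\cD))\le C\theta m$, and if $s\ge1$ then $\E N(H(\cD))\ge c\theta m$.
\end{lem}

\begin{proof}
This is clear for paths and cycles. Otherwise take $q=\min\{n_1,3\}$. The upper bound follows from Lemma \ref{size}(i), since $N\le M$. If $s\ge1$, at least $s\ge E/9$ branches lie on cycles. Given $J$, each has expected length at least $c\theta m/E$, by Lemmas \ref{lengths}(ii) and \ref{size}(ii).
\end{proof}

\subsection{Proof of Theorem \ref{component}}

The vertex sets of the components determine $V(\cC)$ and all the parameters in the theorem. Given these sets, $\cC$ is a uniformly random connected graph with its degrees. In both parts we give weights to switchings, and use that the expected weight leaving $G(\cD)$ equals the expected weight arriving.

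(i) Switch an edge on a cycle of $\cC$ with an edge outside $\cC$, with weight $m_\cC^{-2}$. The result is simple, and its unique largest component has $m'\le2m_\cC$ edges. It arises from at most $m'^2$ switchings, so it receives weight at most $4$. Thus $\E[N(\cC)(m-m_\cC)/m_\cC^2]\le4$. By Lemma \ref{cycles}, and since $\theta_\cC\le1$,
\[
\E\big[\mathbf 1_{s_\cC\ge1}\,\theta_\cC\,m/m_\cC\big]\le C .
\]
Now apply Markov's inequality.

(ii) The conclusion is trivial if $\theta_\cC\ge1/K$. Let $\mathcal A$ be the event that the hypotheses hold and $\theta_\cC<1/K$. On $\mathcal A$, \eqref{basic} shows that $\cC$ has at least $Kr_\cC/2$ leaves, so at least a third of its branches end in leaves. By Lemma \ref{lengths}, with conditional probability at least $1/2$ these branches contain at least $cm_\cC$ edges, and every branch has length $o(m_\cC)$ as $K\to\infty$.

In that event, choose edges $vu$ and $v'u'$ on two different branches ending in leaves, with $u$ and $u'$ nearer the leaves. Replace them by $vv'$ and $uu'$. The result is simple unless $v=v'$ or $v\sim v'$. Treating the edges of a rooted spanning tree separately, we see that the number of such pairs is at most
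\[
\sum_{v\in\cC}d_v^2+\sum_{vv'\in E(\cC)}d_vd_{v'}\le4\Delta_\cC m_\cC+s_\cC\Delta_\cC^2\le5m_\cC^2/\sqrt K .
\]
So for large $K$ there are at least $cm_\cC^2$ switchings. Give each the weight $1/(m\theta_\cC m_\cC)$.

A switching splits off a path with $o(m_\cC)$ edges, so what remains of $\cC$ is the largest component $\cC'$ of the new graph. It has the same vertices of degree at least three as $\cC$, and surplus larger by one. Hence $\theta_{\cC'}\le2\theta_\cC$, and the weight is at most $2/(m\theta_{\cC'}m_{\cC'})$. The edge $vv'$ lies on a cycle of $\cC'$, so each graph arises from at most $2mN(\cC')$ switchings. By Lemma \ref{cycles},
\[
\E\Big[\mathbf 1_{\mathcal A}\,\frac{m_\cC}{\theta_\cC m}\Big]\le C\,\E\Big[\frac{N(\cC)}{\theta_\cC m_\cC}\Big]\le C .
\]
Markov's inequality completes the proof.\qed

\subsection{Proof of Corollary \ref{barely}}

We use the following results of \cite{HJL} (Theorem 2.6, the discussion following it, and the section on complexity). Suppose that $D_n$ converges as in the corollary, that $\E D_n^2=O(1)$, and that $n^{-1/3}(\E D_n^3)^{2/3}\ll\varepsilon\ll1$. Let $\rho$ be the survival probability of the branching process whose offspring law is that of the size-biased degree minus one. Then with probability tending to one,
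\[
m_\cC\asymp n\rho,\qquad s_\cC\asymp n\,\E\min\{\rho D_n,(\rho D_n)^3\},
\]
and the other components each have $o(n\rho)$ edges. In both cases of the corollary, $\rho\asymp\varepsilon^{1/(\gamma-2)}$.

In both cases $\P(D_n>k)=O(k^{-\gamma})$ and $\E D_n^3=O(n^{3/\gamma-1})$. So the assumption $n\varepsilon^{\gamma/(\gamma-2)}\to\infty$ implies the above condition on $\varepsilon$, and we get $r_\cC\asymp n\rho^\gamma\to\infty$. Since $\Delta^2=O(n)$, we have $r_\cC\Delta^2/m_\cC^2=O(\rho^{\gamma-2})\to0$. Theorem \ref{component} therefore gives $\theta_\cC=\Theta_\P(\rho)$. Hence
\[
L_\cC=\Theta_\P(1/\varepsilon),\qquad T_\cC=\Theta_\P(\rho^{3-2\gamma}),
\]
and Theorem \ref{upper}(i) gives the upper bound.

For the lower bound, the vertices with $\theta_\cC d_v>1/\delta$ contribute $O(n\theta_\cC^\gamma\delta^{\gamma-1})$ to the sum $\Psi_\cC(\theta_\cC)=r_\cC$. For small $\delta$, this is at most $r_\cC/2$ with probability close to one. So Theorem \ref{lower}(ii) applies.\qed

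\end{document}
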